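\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}_\theta}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{On shifted primes that are practical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer $n$ is {\it practical} if the sums of its distinct divisors
cover $1,\dots,n$. For fixed odd $h$, Pomerance and Weingartner showed that the
number of primes $p\le x$ with $p-h$ practical lies between
$x/(\log x)^{3.1648}$ and a constant times $x/\log^2x$. We give a short proof
of their theorem, in its general form, which uses no earlier estimate for
practical numbers or integers with dense divisors. The proof raises the lower
bound to the conjectured order $x/\log^2x$. It also recovers their result on
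sums of a prime and a practical number.
\end{abstract}
\maketitle

\section{Introduction}

The {\it practical} numbers, named by Srinivasan \cite{S}, are the positive
integers $n$ for which each of $1,\dots,n$ is a sum of distinct divisors of
$n$. Building on work of Tenenbaum \cite{Ten}, Saias \cite{Sa1} proved that
their counting function has order $x/\log x$, and Weingartner \cite{W1} found
an asymptotic formula.

For odd $h$, one therefore expects the number of primes $p\le x$ with $p-h$
practical to have order $x/\log^2x$. The first bounds are due to Guo and
Weingartner (see \cite[Sec.\ 1]{PW}). Pomerance and Weingartner \cite{PW}
proved the expected upper bound, along with the lower bound
$x/(\log x)^{3.1648}$. We give a simpler proof, which yields the expected order
on both sides.

We work in the generality of \cite{PW}. Given
$\theta:\mathbb{N}\to[2,\infty)$, let $\B$ consist of the positive integers $n$
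such that each prime $p\mid n$ satisfies $p\le\theta(d)$, where $d$ is the
largest divisor of $n$ composed of primes below $p$. By Stewart \cite{Stew} and
Sierpi\'nski \cite{Sier}, the choice $\theta(n)=\sigma(n)+1$ gives the
practical numbers.

The letters $p$ and $r$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the
greatest and least prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$.
The iterated logarithms $\log_2t$ and $\log_3t$ are taken to be $1$ wherever
they would be smaller or undefined. Implied constants may depend on $\theta$
unless they are called absolute. Put
\[
\eta(t)=\frac1{\log_2t\,\log_3^3t},\qquad
S_h(x)=|\{p\le x: p-h\in\B\}|.
\]

\begin{theorem}\label{thm1}
Let $h$ be a nonzero integer and suppose that
\begin{equation}\label{growth}
n\le\theta(n)\ll n^{1+\eta(n)}\qquad(n\ge1).
\end{equation}
Then, for $x\ge x_0(\theta,h)$,
\[
\frac{x}{\log^2x}\ll_h S_h(x)\ll\frac{|h|}{\varphi(|h|)}\cdot\frac{x}{\log^2x},
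\]
where the lower bound requires that some prime $p\le\theta(1)$ does not
divide~$h$.
\end{theorem}

This contains \cite[Theorem 1]{PW}. The further hypothesis
$\theta(mn)\le Cm^A\theta(n)$ made there is not needed. Since
$\sigma(n)\ll n\log_2n$, we obtain the order of magnitude conjectured in
\cite{PW}.

\begin{corollary}
If $h$ is odd and $x$ is large, then $p-h$ is practical for
$\asymp_h x/\log^2x$ primes $p\le x$.
\end{corollary}

A few more lines give \cite[Theorem 2]{PW}, with a count of the
representations.

\begin{theorem}\label{thm2}
Suppose that $\theta(n)\ge n$ for all $n$. If $h$ is large and some prime
$p\le\theta(1)$ does not divide $h$, then $h-p\in\B$ for $\gg h/\log^4h$
primes~$p$.
\end{theorem}

Our main tool is the weight
\[
w(n)=\frac{\log(n/P^+(n))}{\varphi(n)\log P^+(n)}\qquad(n>1).
\]
The set $\B$ is a tree, grown by appending prime factors in nondecreasing
order, and Mertens' theorem shows that the children of $n$ together weigh
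almost the same as $n$. This one calculation serves for both bounds. It takes
the place of the estimates of Saias \cite{Sa1,Sa2} for smooth and for rough
integers with dense divisors, and of their extensions in
\cite[Secs.\ 2, 3]{PW}. For the lower bound we write $p-h=qm$ with $q\in\B$ and
with $m$ free of small primes. Each $p$ then arises a bounded number of times,
so we need none of the restrictions on the number of prime factors that lead to
the exponent $3.1648$. Beyond elementary prime number theory, we quote only the
basic upper and lower bound sieves and the Bombieri--Vinogradov theorem.

Several ideas are borrowed. From \cite{PW} we take the device of splitting off
an initial divisor and sieving the cofactor, used there for $k$-tuples. We also
follow \cite{PW} in using moduli $q\in\B$ just below $\sqrt x$ and discarding
the $m$ with a prime factor above $q$. Sifted cofactors are familiar from the
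work of Ford \cite{F} and Koukoulopoulos \cite{K} on divisors in an interval.
Our bound for sums of $w$ is akin to the bound of Erd\H os \cite{E} for
$\sum1/(a\log P^+(a))$ over a primitive set; see \cite{ABL} for a treatment of
primitive sets by flows. Related exact identities over $\B$ are due to
Weingartner \cite[Lemmas 1, 2]{W2}. Lastly, perturbing a nearly conserved
quantity to make it monotone is a standard method for random walks; see, for
example, \cite[Sec.\ 3]{DSTW}.

\section{The upper bound in Theorem \ref{thm1}}

\begin{lemma}\label{ub}
Let $a,h$ be nonzero integers and let $2\le z\le M$. With an absolute implied
constant,
\[
|\{1\le m\le M: P^-(m)\ge z,\ am+h\text{ prime}\}|
\ll\frac{|ah|}{\varphi(|ah|)}\cdot\frac{M}{\log z\log M}.
\]
\end{lemma}

\begin{proof}
By the upper bound sieve \cite[Theorem 2.2]{HR}, deleting $\rho(p)\le2$ residue
classes modulo each $p\le M$ leaves $\ll M\prod_{p\le M}(1-\rho(p)/p)$ integers
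in $[1,M]$. Delete the class $0$ for $p<z$, and the nonzero class with
$p\mid am+h$ for $p\le\sqrt M$, $p\nmid ah$. This removes at most $\sqrt M$ of
the integers being counted, and Mertens' theorem gives the result.
\end{proof}

Assume \eqref{growth}. Call $n/P^+(n)$ the {\it parent} of $n>1$. This makes
$\B$ a tree with root $1$, in which the children of $n$ are the numbers
\[
np,\qquad P^+(n)\le p\le\theta(n).
\]
We count $n$ among its own ancestors and descendants. Since $\theta(k)\le k^2$
for large $k$, we have
\begin{equation}\label{twothirds}
P^+(n)\le n^{2/3}\qquad\text{for all large }n\in\B.
\end{equation}
For $X\ge1$, let
\[
\A(X)=\{a\in\B: a/P^+(a)\le X<a\}.
\]
Each member of $\B$ exceeding $X$ has exactly one ancestor in $\A(X)$.

\begin{proposition}\label{prop}
Assume \eqref{growth}. There is a constant $P_0=P_0(\theta)$ such that the
following hold for all $X\ge1$.
\begin{enumerate}
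\item[(i)] If $n\in\B$, $n\le X$ and $P^+(n)>P_0$, then the sum of $w(a)$ over
the descendants $a$ of $n$ in $\A(X)$ lies between $\frac12w(n)$ and $2w(n)$.
\item[(ii)] We have $\sum_{a\in\A(X)}w(a)\ll1$.
\end{enumerate}
\end{proposition}

We first show how the upper bound follows.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm1}]
Let $X=x^{1/6}$. If $p\le x$, $p-h\in\B$ and $p-h>X$, then $p-h=am$ with
$a\in\A(X)$, $m\le2x/a$ and $P^-(m)\ge P^+(a)$. By \eqref{twothirds} we have
$a\le X^3=\sqrt x$ and $a/P^+(a)\ge X^{1/3}$. Hence Lemma \ref{ub} gives
\begin{align*}
S_h(x)&\ll X+\frac{|h|}{\varphi(|h|)}\sum_{a\in\A(X)}
\frac{x}{\varphi(a)\log P^+(a)\log x}\\
&\ll X+\frac{|h|}{\varphi(|h|)}\cdot\frac{x}{\log^2x}\sum_{a\in\A(X)}w(a),
\end{align*}
and the last sum is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $n\in\B$ with $P=P^+(n)$ large, so that $n\ge P^{3/2}$ and
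\[
w(n)=\frac{\log n}{\varphi(n)}\Big(\frac1{\log P}-\frac1{\log n}\Big)
\asymp\frac{\log n}{\varphi(n)\log P}.
\]
For $p\ge P$ we have $w(np)=\log n/(\varphi(np)\log p)$, and
$\varphi(np)/\varphi(n)$ is $p-1$ or $p$. So Mertens' theorem and partial
summation give, for $P\le u\le v$,
\begin{equation}\label{mertens}
\sum_{u\le p\le v}w(np)=\frac{\log n}{\varphi(n)}
\Big(\frac1{\log u}-\frac1{\log v}+O\Big(\frac1{\log^2P}\Big)\Big).
\end{equation}
By \eqref{growth},
\[
0\le\frac1{\log n}-\frac1{\log\theta(n)}\ll\frac{\eta(n)}{\log n}
\le\frac{\eta(P)}{\log P}.
\]
Two applications of \eqref{mertens} now show that
\begin{equation}\label{almost}
\sum_{P\le p\le\theta(n)}w(np)=\big(1+O(\eta(P))\big)w(n),\qquad
\sum_{P^{4/3}\le p\le P^{3/2}}w(np)\gg w(n).
\end{equation}

To absorb the error term, put $\lambda(t)=1/\log_3t$ and
\[
w_\pm(n)=\big(1\pm\lambda(P^+(n))\big)w(n).
\]
The first part of \eqref{almost} gives
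\[
\sum_{P\le p\le\theta(n)}w_\pm(np)=w_\pm(n)+O\big(\eta(P)w(n)\big)\mp\Delta,
\]
where $\Delta=\sum_{P\le p\le\theta(n)}(\lambda(P)-\lambda(p))w(np)$. The terms
of $\Delta$ are nonnegative, so the second part of \eqref{almost} gives
\[
\Delta\gg\big(\lambda(P)-\lambda(P^{4/3})\big)w(n)
\gg\frac{w(n)}{\log_2P\,\log_3^2P}=\eta(P)w(n)\log_3P.
\]
Thus $\Delta$ exceeds the error term once $P>P_0$, say, and then
\begin{equation}\label{monotone}
\sum_{P\le p\le\theta(n)}w_+(np)\le w_+(n),\qquad
\sum_{P\le p\le\theta(n)}w_-(np)\ge w_-(n).
\end{equation}
We also take $P_0$ so large that $\lambda(P_0)\le\frac12$.

For (i), start from the set $\{n\}$ and keep replacing any member not exceeding
$X$ by its children. After finitely many steps we reach the set of descendants
of $n$ in $\A(X)$. By \eqref{monotone}, no step raises the total of $w_+$ or
lowers the total of $w_-$. Since $\frac12w\le w_-\le w\le w_+\le2w$ on the
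numbers involved, (i) follows.

For (ii), let $\mathcal R$ be the set of children of those $k\in\B$ with
$P^+(k)\le P_0$. A member of $\A(X)$ either lies in $\mathcal R$ or descends
from some $n\in\mathcal R$ with $n\le X$ and $P^+(n)>P_0$. So (i) gives
\[
\sum_{a\in\A(X)}w(a)\le2\sum_{n\in\mathcal R}w(n)
\le2\sum_{P^+(k)\le P_0}\frac{\log k}{\varphi(k)}\sum_p\frac1{(p-1)\log p},
\]
and both series converge.
\end{proof}

\section{Lemmas for the lower bound}

From here on we assume only that $\theta(n)\ge n$. Decreasing $\theta$ can only
shrink $\B$, so we may suppose that
\[
\theta(n)=n\qquad(n\ge2).
\]
In particular, Proposition \ref{prop} applies. Let $p_0$ be the least prime not
dividing $h$. Then $p_0h$ is even, and $p_0\le\theta(1)$ by hypothesis. We begin
with a form of \cite[Lemma 2]{PW}.

\begin{lemma}\label{closure}
If $q\in\B$, $q>1$, and all prime factors of $m$ lie in $[P^-(q),q]$, then
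$qm\in\B$.
\end{lemma}

\begin{proof}
By induction we may take $m=r$ prime. Write $q=r_1\cdots r_j$ with
$r_1\le\dots\le r_j$. Membership in $\B$ means that $r_1\le\theta(1)$ and that
each later prime in the list is at most the product of those before it. Insert
$r$ in order, somewhere after $r_1$. If it comes last, it meets the condition
because $r\le q$. If it comes just before $r_i$, it does so because $r\le r_i$.
The conditions on the other primes persist.
\end{proof}

For a fixed $\delta\in(0,1/20]$, let
\[
\Q=\{q\in\B: x^{1/2-5\delta}<q\le x^{1/2-\delta},\ P^-(q)=p_0,\ \gcd(q,h)=1\}.
\]

\begin{lemma}\label{moduli}
For fixed $h$ and large $x$, we have $\sum_{q\in\Q}1/\varphi(q)\gg_{h,\delta}1$.
\end{lemma}

\begin{proof}
Fix a prime $p_1>\max\{P_0,p_0,|h|\}$, and let $n_0=p_0^jp_1$, where $j$ is
least with $p_0^j\ge p_1$. Then $n_0\in\B$, and its descendants are coprime to
$h$. Put $X=x^{1/4-2\delta}$, and let $a$ run over the descendants of $n_0$ in
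$\A(X)$, so that $X<a\le X^2$. With $R_a=\max\{X^2/a,\,x^{2\delta}\}$, consider
the products
\[
q=akr,\qquad k\le x^\delta,\quad P^-(k)\ge P^+(a),\quad R_ax^{-\delta}<r\le R_a.
\]
We have $k\le X$, $x^\delta<r\le X$ and $X^2x^{-\delta}<q\le X^2x^{3\delta}$.
By Lemma \ref{closure}, $ak\in\B$ and $q\in\Q$. A given $q$ arises at most
$1/\delta$ times, since $r$ is a prime factor of $q$ above $x^\delta$, and $a$
is the ancestor of $q/r$ in $\A(X)$.

For each $a$, Mertens' theorem gives $\sum_r1/r\gg\delta$ and
\[
\sum_k\frac1k\ge\prod_{p<P^+(a)}\Big(1-\frac1p\Big)\sum_{n\le x^\delta}\frac1n
\gg\frac{\delta\log x}{\log P^+(a)}.
\]
As $\varphi(q)\le\varphi(a)kr$, Proposition \ref{prop}(i) yields
\begin{equation}\label{Qsum}
\sum_{q\in\Q}\frac1{\varphi(q)}\gg_\delta
\sum_a\frac{\log x}{\varphi(a)\log P^+(a)}\ge\sum_aw(a)\ge\frac{w(n_0)}2.
\end{equation}
Since $n_0$ does not depend on $x$, the lemma follows.
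\end{proof}

Next is the lower bound in the fundamental lemma of the sieve; see
\cite[Fundamental Lemma 6.3]{IK}.

\begin{lemma}\label{lb}
There is an absolute constant $s\ge1$ with the following property. Let
$\mathcal M$ be a finite set of integers, let $Y>0$ and $z\ge2$, and let $\Pi$
be a product of distinct primes below $z$. Let $g$ be multiplicative, with
$0\le g(r)\le\min\{1/2,2/r\}$ for $r\mid\Pi$. Then the number of
$m\in\mathcal M$ coprime to $\Pi$ is at least
\[
\frac Y2\prod_{r\mid\Pi}(1-g(r))
-\sum_{d\mid\Pi,\ d\le z^s}\Big||\{m\in\mathcal M:d\mid m\}|-g(d)Y\Big|.
\]
\end{lemma}

Let $E(j)=\max_{\gcd(b,j)=1}|\pi(x;j,b)-\pi(x)/\varphi(j)|$, and let $\tau$ be
the divisor function.

\begin{lemma}\label{bv}
We have $\sum_{j\le x^{(1-\delta)/2}}\tau(j)E(j)\ll_\delta x/\log^5x$.
\end{lemma}

\begin{proof}
Over this range, $\sum E(j)\ll_\delta x/\log^{14}x$ by the Bombieri--Vinogradov
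theorem \cite[Theorem 17.1]{IK}. The trivial bound $E(j)\ll x/j$ gives
$\sum\tau(j)^2E(j)\ll x\log^4x$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The lower bound in Theorem \ref{thm1}}

With Theorem \ref{thm2} in mind, we work uniformly for $0<|h|\le x$. Put
\[
H=|h|/\varphi(|h|),\qquad \varepsilon=\delta/(2s),\qquad z=x^\varepsilon,
\]
and let $x$ be large in terms of $\delta$ and $\theta$. The constants $c_1,c_2$
below are positive and absolute; in particular, they do not depend on $\delta$.

For $q\in\Q$, let $\mathcal N_q$ be the set of primes $p\le x$ such that
$|p-h|=qm$ with $m\ge1$ and $P^-(m)\ge z$. Let $\Pi$ be the product of the
primes $r<z$ with $r\nmid h$, and apply Lemma \ref{lb} with
\[
\mathcal M=\Big\{\frac{p-h}q: p\le x,\ q\mid p-h\Big\},\qquad
Y=\frac{\pi(x)}{\varphi(q)},\qquad g(d)=\frac{\varphi(q)}{\varphi(qd)}.
\]
Here $g(r)$ is $1/r$ if $r\mid q$ and $1/(r-1)$ otherwise. This is admissible,
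because $q$ is even when $2\mid\Pi$. At most $1/\varepsilon$ primes $r\ge z$
divide $h$, so $\prod_{r\mid\Pi}(1-g(r))\gg H/\log z$. The $O(\log x)$ primes
$p\mid h$ are negligible, and for all other $p$ the number $p-h$ is nonzero and
coprime to $h$. Therefore
\begin{equation}\label{main}
|\mathcal N_q|\ge c_1\frac{Hx}{\varphi(q)\log x\log z}
-\sum_{d\le x^{\delta/2}}E(qd).
\end{equation}

We discard those $p\in\mathcal N_q$ for which $m$ has a prime factor $r>q$. In
that case $p=h\pm qkr$, where $k\le2x/q^2\le x^{11\delta}$, $P^-(k)\ge z$ and
$x^{1/4}<r\le2x/(qk)$. For each $k$, Lemma \ref{ub} shows that there are
$\ll Hx/(\varphi(q)\varphi(k)\log^2x)$ choices of $r$. Moreover,
\[
\sum_k\frac1{\varphi(k)}\le\prod_{z\le r\le x^{11\delta}}
\Big(1+\frac r{(r-1)^2}\Big)\ll\frac{\delta\log x}{\log z}.
\]
So the number of primes discarded is at most
\[
c_2\delta\frac{Hx}{\varphi(q)\log x\log z}.
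\]
We now fix $\delta=\min\{1/20,\,c_1/(2c_2)\}$, which makes this at most half
the main term of \eqref{main}.

For each remaining $p\in\mathcal N_q$, the prime factors of $m$ lie in $[z,q]$,
so $|p-h|\in\B$ by Lemma \ref{closure}. A given $p$ lies in at most
$2^{2/\varepsilon}$ of the sets $\mathcal N_q$. Indeed, $m$ determines $q$, and
$|p-h|$ has at most $2/\varepsilon$ prime factors $r\ge z$, counted with
multiplicity. Summing over $q$, and using Lemma \ref{bv} and $H\ge1$, we obtain
\begin{equation}\label{final}
|\{p\le x:|p-h|\in\B\}|\ge\frac{c_3x}{\log^2x}\sum_{q\in\Q}\frac1{\varphi(q)}
-O\Big(\frac x{\log^5x}\Big),
\end{equation}
with an absolute $c_3>0$. For fixed $h$, the left side is $S_h(x)+O_h(1)$, and
the sum is $\gg_h1$ by Lemma \ref{moduli}. Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}

Take $x=h$ in \eqref{final}. It is enough to show that
$\sum_{q\in\Q}1/\varphi(q)\gg1/\log^2x$. We follow the proof of Lemma
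\ref{moduli}, but now choose $p_1\nmid h$ in $(\log x,4\log x]$. Such a prime
exists, since the product of the primes in this interval exceeds $x$. Then
$w(n_0)\ge1/n_0\gg1/\log^2x$.

Coprimality to $h$ must now be imposed on $a$, $k$ and $r$. For $P>\log x$ we
have
\begin{equation}\label{few}
\sum_{p\mid h,\ p\ge P}\frac1p\le\frac{\log x}{P\log P}\le\frac1{\log P}.
\end{equation}
So for descendants $n$ of $n_0$, the estimate \eqref{mertens} holds, uniformly
in $h$, with the primes $p\mid h$ omitted. Hence so does \eqref{monotone}, and
the descendants of $n_0$ in $\A(X)$ that are coprime to $h$ have total weight
at least $\frac12w(n_0)$. In the lower bound for $\sum_k1/k$, the condition
$\gcd(k,h)=1$ introduces the factor $\prod_{p\mid h,\,p\ge P^+(a)}(1-1/p)$,
which is $\gg1$ by \eqref{few}. The condition $r\nmid h$ changes $\sum_r1/r$ by
$o(1)$, again by \eqref{few}. Thus \eqref{Qsum} remains valid, and Theorem
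\ref{thm2} is proved.

\end{document}
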